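# Tension decides solvability for the Navier–Stokes–Cahn–Hilliard equations on a free surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible Navier–Stokes–Cahn–Hilliard equations on a closed surface whose motion is part of the unknown. The free surface Navier–Stokes equations are a special case. We show that solvability is decided by the sign of the initial Cauchy stress. If the stress is positive definite, the problem is locally well posed. If it is negative in one direction at one point, a generic Sobolev datum has no solution on any time interval, even allowing the loss of almost half of its derivatives. The remaining data form a nowhere dense set. We also prove that small perturbations of a pressurised sphere exist globally and converge exponentially to a rigidly rotating surface of revolution.

## 1. Introduction

### 1.1 The problem and previous results

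Elliott and Sales [ES] derived the following model of a two-phase fluid film, a closed surface $\Gamma(t)\subset\mathbb R^3$ that moves with the fluid velocity $u$:

$$
\begin{gathered}
\partial^\bullet u=\operatorname{div}_\Gamma\mathbb T+f,\qquad \operatorname{div}_\Gamma u=0,\qquad \mathbb T=-p\,\mathbb P+2\eta(\varphi)\mathbb E(u)-\varepsilon\nabla_\Gamma\varphi\otimes\nabla_\Gamma\varphi,\\
\partial^\bullet\varphi=\operatorname{div}_\Gamma(M(\varphi)\nabla_\Gamma\mu),\qquad \mu=-\varepsilon\Delta_\Gamma\varphi+\varepsilon^{-1}F'(\varphi).
\end{gathered}\tag{1.1}
$$

Here $\mathbb P$ is the tangential projection, $\mathbb E$ is the rate of strain, and the density is $1$. We assume that $\varepsilon>0$ and that $\eta>0$, $M>0$ and $F$ are smooth on an open interval $I$. This includes the logarithmic potential. The force $f=f(x,\nu,u)$ is a smooth function of position, unit normal and velocity. For constant $\varphi$, (1.1) is the evolving surface Navier–Stokes system of [KLG, JOR, BRS].

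The well-posedness of (1.1) with unknown normal velocity is left open in [ES, §8], which notes that no result was known even for constant $\varphi$. The closest results I know are the following.

* **Prescribed surface motion.** The tangential equations are well posed. See [ORZ] for one phase, [ES] for two phases, and [AGP] for strong solutions with different densities.
* **Free surface with bending stiffness.** If a fourth-order Helfrich force is added, the one-phase problem is locally well posed. This is due to Wang, Zhang and Zhang [WZZ] and, for general surfaces and rougher data, to Abels, Liu and Poiatti [ALP]. The bending force is the leading term of their normal equation, and it is absent from (1.1).
* **Long-time results for other models.** Lengeler [Le] treats vesicles without inertia in a bulk fluid. Shao [Sh] treats a pressurised membrane with constant surface tension and added damping. Olshanskii [Ol] describes rotating equilibria of fluid membranes, with and without bending, and leaves their stability open.

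### 1.2 Lagrangian form

Fix a closed connected oriented surface $\Sigma$, a smooth area form $m$ and an auxiliary metric. Integrals, divergences and adjoints are taken with respect to $m$. For an immersion $X:\Sigma\to\mathbb R^3$ and a field $Y:\Sigma\to\mathbb R^3$, put

$$g_{ij}=\partial_iX\cdot\partial_jX,\quad a=g^{-1},\quad e(Y)_{ij}=\tfrac12(\partial_iX\cdot\partial_jY+\partial_jX\cdot\partial_iY),\quad BY=a:e(Y).$$

Thus $B$ is the surface divergence. Let $\mathrm{II}_{ij}=\partial_i\nu\cdot\partial_jX$ and $H=a:\mathrm{II}$. For a symmetric contravariant tensor $A$, write $\operatorname{div}(A\,dY)=m^{-1}\partial_i(mA^{ij}\partial_jY)$. If $X(t)$ is the flow map and $\sigma=-p$, then (1.1) reads

$$
\begin{gathered}
X_t=u,\qquad u_t=\operatorname{div}(T\,dX)+f,\qquad dA_g=m,\\
T=\sigma a+S,\qquad S=2\eta(\varphi)\,aEa-\varepsilon\,(a\,d\varphi)\otimes(a\,d\varphi),\qquad E=e(u),\\
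\varphi_t=\operatorname{div}(M(\varphi)a\,d\mu),\qquad \mu=-\varepsilon\operatorname{div}(a\,d\varphi)+\varepsilon^{-1}F'(\varphi).
\end{gathered}\tag{1.2}
$$

Every smooth initial state is covered by taking $\Sigma=\Gamma(0)$ with its own area form.

The constraint gives $Bu=0$. We have $B^*\sigma=-\operatorname{div}(\sigma a\,dX)$, so one more time derivative gives

$$L\sigma=G,\qquad L=BB^*,\qquad G=B\big(\operatorname{div}(S\,dX)+f\big)+Q,\qquad Q=|du|_g^2-2|E|_g^2.\tag{1.3}$$

The operator $L$ is invertible (Lemma 2.2), and it equals $-\Delta_g+H^2$ when $dA_g=m$. Hence the state $U=(X,u,\varphi)$ determines $\sigma$ and the stress $T=T[U]$.

Let $\mathcal H^s=H^{s+1}\times H^s\times H^{s-1}$, with norm $|\cdot|_s$. Regularity indices are integers. The space of data is

$$\mathcal D^s=\{U\in\mathcal H^s:\ dA_g=m,\ Bu=0,\ \varphi(\Sigma)\subset I\}.$$

It is locally closed in $\mathcal H^s$, so it is a Baire space. It splits into three sets:

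* $\mathcal D^s_+$ (*tension*): $T[U]$ is positive definite everywhere;
* $\mathcal D^s_-$ (*compression*): $T[U](\xi,\xi)<0$ for some covector $\xi$ at some point;
* $\mathcal D^s_0$: the remaining data.

The first two sets are open.

A *solution of class $s$* on $[0,t_0]$ is a curve $U\in L^\infty(0,t_0;\mathcal H^s)\cap C([0,t_0];\mathcal H^{s-1})$ in $\mathcal D^s$ that satisfies (1.2) in distributions for some $\sigma\in L^2((0,t_0)\times\Sigma)$.

Finally, let $K_R$ be the set of $U\in\mathcal H^8$ with $|U|_8\le R$, $g\ge1/R$ and $\operatorname{dist}(\varphi(\Sigma),\mathbb R\setminus I)\ge1/R$. Let $K_R^+$ be the subset where $T[U]\ge1/R$. Tensor inequalities refer to the auxiliary metric.

### 1.3 Results

**Theorem A (tension).** *Let $s\ge9$ and $U_0\in\mathcal D_+^s$.*

1. *For some $t_0>0$ there is a solution of class $s$ on $[0,t_0]$ with $U(0)=U_0$ and $U(t)\in\mathcal D^s_+$. It is the only solution of class $9$ with this datum.*
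2. *The time $t_0$ is uniform on a neighbourhood of $U_0$ in $\mathcal D^s$. There the solution map is Lipschitz for the norm $|\cdot|_0$ and continuous into $C([0,t_0];\mathcal H^{s-1})$.*
3. *The solution can be continued as long as it stays in some $K_R^+$, and it keeps any higher regularity of $U_0$. Smooth data give smooth solutions, which depend continuously on the data in $C^\infty$.*

**Theorem B (compression).** *Let $9\le r\le s\le 2r-8$. The data in $\mathcal D_-^s$ that have a solution of class $r$ on some interval $[0,t_0]$, $t_0>0$, form a meagre set. The set $\mathcal D_0^s$ is nowhere dense. Both statements also hold if smooth $X_0,\varphi_0$ are fixed and only $u_0\in H^s\cap\ker B$ varies.*

Taking $r=s$ gives the dichotomy: **outside a meagre set, a datum in $\mathcal D^s$ has a solution of class $s$ if and only if its stress is positive definite.** Both cases occur naturally.

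**Proposition 1.1.** *Let $f=0$, $s\ge9$ and $(X,u,\varphi)\in\mathcal D^s$.*

1. *For any unit vector $b$, the datum $(X,u+\lambda\, b\times X,\varphi)$ is in $\mathcal D^s_+$ for all large $\lambda$.*
2. *Suppose $X$ has positive Gauss curvature. If $\varphi$ is not constant, then $(X,0,\varphi)\in\mathcal D_-^s$. If $\varphi$ is constant and $e(u)\not\equiv0$, then $(X,\lambda u,\varphi)\in\mathcal D^s_-$ for all small $\lambda\ne0$.*

In particular, unforced phase separation on a sphere starting from rest lies in the ill-posed regime.

An inner pressure restores tension. Let $\Sigma$ be the unit sphere with its area form, and let $f=P\nu$, with $P>0$ constant and $\nu$ outward. For $c\in I$, the state $U_*=(\mathrm{id},0,c)$ is an equilibrium with $T=\frac P2a$.

**Theorem C (global existence).** *In this setting assume $2\varepsilon^2+F''(c)>0$. For every $j\ge9$ there are $k\ge j$ and $\delta_*,\beta,C>0$ with the following property. Every smooth datum $U_0$ with $\delta_0:=|U_0-U_*|_k\le\delta_*$ has a global smooth solution, and $T\ge\frac P4a$ for all time. There are $x_0,v_0,\omega\in\mathbb R^3$ and an embedding $X_\infty$ onto a surface of revolution about $\omega$ such that*

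$$\bar X(t)=x_0+tv_0+e^{t\,\omega\times}X_\infty\quad\text{satisfies}\quad |U(t)-(\bar X,\bar X_t,\bar c)|_j\le C\delta_0^{1/2}e^{-\beta t}.$$

*Here $\bar c$ is the mean of $\varphi_0$, and $|\omega|+\|X_\infty-\mathrm{id}\|_{H^{j+1}}\le C\delta_0^{1/2}$.*

A constant $\varphi_0$ stays constant, so all three theorems apply to the surface Navier–Stokes equations. To my knowledge they are new in that case too, and Theorem C is the first global existence theorem for a free incompressible fluid surface with inertia. It answers the stability question of [Ol] for slowly rotating, nearly spherical films without bending at fixed pressure.

The hypothesis $P>0$ is necessary for an embedded steady state under tension. If $z$ is the coordinate along the axis of a steady rotation, then $\operatorname{div}(T\,dz)+P\nu_z=0$, so $\int T(dz,dz)=P\operatorname{Vol}$.

The regularity thresholds are not optimised. Theorem B concerns generic Sobolev data, and I do not claim non-existence for generic $C^\infty$ data.

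### 1.4 Method

A normal displacement $\zeta$ obeys $\zeta_{tt}=T^{ij}\partial_i\partial_j\zeta+\dots$, and viscosity is of lower order in this equation. So $T>0$ plays the role of the Taylor sign condition for free-boundary Euler flow [Eb, Li] and of positive tension for inextensible strings [Pr]. The difficulty is that $T$ is nonlocal and has the same order as $du$. We control it by the dissipation of $E$.

We remove the constraint by making $Bu$ solve a heat equation, in the spirit of [LLP]. Theorem B adapts the Lax–Mizohata argument, whose nonlinear first-order version is due to Métivier [Me] (see also [NT]), to a constrained system of mixed order. Theorem C interpolates between decay of a low norm and growth of a high norm, a familiar device in viscous free boundary problems [GT]. The key point there is that the exponential growth rate of the $\mathcal H^k$ norm can be bounded independently of $k$.

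## 2. Preliminaries

Choose finitely many smooth divergence-free vector fields $V_i$ that span every tangent plane. The Hamiltonian fields of the coordinates of an embedding will do. Let $Z_i$ be the Lie derivative along $V_i$ on tensor fields. On $\mathbb R^3$-valued fields, let it be the Lie derivative minus $b_i\times$, with $b_i\in\mathbb R^3$ constant. We take $b_i=0$ except in §6.

Each $Z_i$ commutes with $d$ and $\operatorname{div}$. It obeys the Leibniz rule for tensor products, contractions and dot products. For a word $\alpha$, let $Z^\alpha$ be the corresponding product. We use the $H^k$ norm $\|w\|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha w\|_{L^2}^2$. Counting words gives

$$\|w\|_{k+j}^2\le\sum_{|\alpha|\le k}\|Z^\alpha w\|_j^2\le(j+1)\|w\|_{k+j}^2.\tag{2.1}$$

For a family $(r_\alpha)$ we write $\|r_\bullet\|=(\sum_\alpha\|r_\alpha\|_0^2)^{1/2}$.

We use the interpolation inequality $\|w\|_{n-1}\le\theta\|w\|_n+C_{n,\theta}\|w\|_0$ and the Gagliardo–Nirenberg–Moser inequalities [Ta, Ch. 13, §3]. In particular,

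$$\|Z^\beta w\otimes Z^\gamma w'\|_0\le C_n\big(\|w\|_{L^\infty}\|w'\|_n+\|w'\|_{L^\infty}\|w\|_n\big),\qquad|\beta|+|\gamma|\le n.\tag{2.2}$$

**Convention.** Constants $C,c_i>0$ may depend on $R$ and on the equations, but not on $k$. Constants $C_k$ may also depend on $k$.

**Lemma 2.1.** *Let $\mathcal P(w)$ be a smooth nonlinear differential operator of order $n_i$ in $w_i$. Suppose each $w_i$ is bounded in $C^{n_i+1}$ and the jets stay in a compact subset of the domain of $\mathcal P$. Then for $|\alpha|\le k$ and every $\theta>0$,*

$$Z^\alpha\mathcal P(w)=\mathcal P'(w)Z^\alpha w+r_\alpha,\qquad\|r_\bullet\|\le\theta\sum_i\|w_i\|_{k+n_i}+C_{k,\theta}.$$

*In particular $\|\mathcal P(w)\|_k\le C\sum_i\|w_i\|_{k+n_i}+C_k$.*

*Proof.* The principal part of $Z^\alpha$ is scalar, so the terms with $k+n_i$ derivatives on $w_i$ cancel in $r_\alpha$. Moser's inequalities bound the other terms by $C_k(1+\sum_i\|w_i\|_{k+n_i-1})$. Now interpolate. The last claim follows from (2.1). ∎

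**Lemma 2.2.** *For $U\in K_R$ and $0\le j\le6$, the operator $L:H^j\to H^{j-2}$ is invertible with $\|L^{-1}\|\le C$. Moreover $\|S\|_6+\|\sigma\|_6+\|T\|_6\le C$. For $U,U'\in K_R$,*

$$\|\sigma'-\sigma\|_j\le C\big(\|S'-S\|_j+\|X'-X\|_{j+1}+\|u'-u\|_j\big)\qquad(j=0,1,2),\tag{2.3}$$

$$\|T'-T\|_2\le C|U'-U|_4.\tag{2.4}$$

*Proof.* The operator $L$ is formally self-adjoint, has principal part $-a^{ij}\partial_i\partial_j$, and has coefficients bounded in $C^4$. If $L\sigma=0$, then $B^*\sigma=0$. For $\tilde\sigma=\sigma\,m/dA_g$ this says $dX(\nabla_g\tilde\sigma)-\tilde\sigma H\nu=0$. Thus $\tilde\sigma$ is constant and $\tilde\sigma H=0$. No closed surface in $\mathbb R^3$ is minimal, so $\sigma=0$.

Hence $L:H^2\to L^2$ is invertible. The bound is uniform because $K_R$ is compact in $\mathcal H^7$. Elliptic regularity, duality and interpolation give the other values of $j$. Since $S$ is bounded in $H^6$, $G$ is bounded in $H^4$ and $\sigma$ in $H^6$.

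The expression $L\sigma-G$ is a smooth differential operator of orders $(2,2,3,1)$ in $(\sigma,S,X,u)$. Subtracting the two equations expresses $L(\sigma'-\sigma)$ as a linear operator of orders $(2,3,1)$ applied to $(S'-S,X'-X,u'-u)$, with coefficients bounded in $C^2$. This gives (2.3), and (2.4) follows. ∎

Here and below, the mean value theorem and Taylor's formula are applied after extending the nonlinearities smoothly from a neighbourhood of the relevant compact set of jets.

For $\kappa\ge0$ and any $U\in K_R$, constrained or not, define

$$T^\kappa=T[U]+\kappa(Bu)a,\qquad\mathcal F_\kappa(U)=\big(u,\ \operatorname{div}(T^\kappa dX)+f,\ \operatorname{div}(Ma\,d\mu)\big).$$

For fixed $\kappa$, the bound (2.4) holds for $T^\kappa$, and $|\mathcal F_\kappa(U)|_4\le C$. The map $\mathcal F_\kappa$ is continuous from $K_R$, with the $\mathcal H^7$ topology, to $\mathcal H^0$.

A solution of class $9$ satisfies (1.3) in $H^{-2}$ for almost every $t$. It therefore solves $U_t=\mathcal F_\kappa(U)$ for every $\kappa$. Conversely, if $U_t=\mathcal F_\kappa(U)$, then (1.3) gives

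$$\partial_t(Bu)=Bu_t+Q=-\kappa L(Bu).\tag{2.5}$$

Since $L\ge0$, the condition $Bu=0$ propagates. So does $dA_g=m$, because $\partial_t\log(dA_g/m)=Bu$.

## 3. Two energy estimates

### 3.1 High derivatives

**Proposition 3.1.** *Given $R$, there are $\kappa,\Lambda>0$ with the following property for all $k\ge9$. Write $T=T^\kappa$ and*

$$\mathcal E_k=\|u\|_k^2+\|X\|_k^2+\sum_{|\alpha|\le k}\int T(dZ^\alpha X,dZ^\alpha X)+\Lambda\|\varphi\|_{k-1}^2,$$

$$\vartheta=\sum_i\big(\|Z_iT\|_{L^\infty}+\|dZ_iX\|_{L^\infty}\big).$$

*Let $U(t)$ be a smooth curve in $K_R$ with $T\ge1/R$ and $X_t=u$. Suppose that the second equation of $U_t=\mathcal F_\kappa(U)$ holds when tested against $u$ in $H^k$, and the third when tested against $\varphi$ in $H^{k-1}$. Then $C^{-1}|U|_k^2\le\mathcal E_k\le C|U|_k^2$ and*

$$\frac{d}{dt}\mathcal E_k\le\big(C+C|U_t|_4+C_k\vartheta^2\big)\mathcal E_k+C_k.\tag{3.1}$$

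*Proof.* The equivalence follows from (2.1). Put

$$N=\|X\|_{k+1}+\|u\|_k,\qquad D=\|E\|_k,\qquad\Phi=\|\varphi\|_{k+1}.$$

*Step 1: pressure.* Regard $S$ as an operator of orders $(0,1,1)$ in $(E,X,\varphi)$. Lemma 2.1 gives $\|S\|_k\le C(D+N+\Phi)+C_k$. Next apply Lemma 2.1 at level $k-2$ to $L\sigma-G=0$, and use $\|Z^\beta\sigma\|_2\le C\|LZ^\beta\sigma\|_0$ and (2.1). This gives

$$\|\sigma\|_k\le C\theta\|\sigma\|_k+C(\|S\|_k+N)+C_{k,\theta}.$$

Hence

$$\|\sigma\|_k\le C'(D+N+\Phi)+C_k,\tag{3.2}$$

where $C'$ is independent of both $k$ and $\kappa$.

*Step 2: coercivity.* Apply Lemma 2.1 to $T$ as a function of $(\sigma,E,X,\varphi)$:

$$Z^\alpha T=(Z^\alpha\sigma+\kappa\,a:Z^\alpha E)\,a+2\eta\,a(Z^\alpha E)a+r_\alpha,\qquad\|r_\bullet\|\le\theta D+C(N+\Phi)+C_{k,\theta}.$$

The constants in this last bound may depend on $\kappa$. Since $xy+\kappa y^2\ge-x^2/4\kappa$,

$$\sum_{|\alpha|\le k}\int Z^\alpha T:Z^\alpha E\ge c_1D^2-\frac{\|\sigma\|_k^2}{4\kappa}-\|r_\bullet\|D,$$

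with $c_1$ independent of $\kappa$. Fix $\kappa=C'^2/c_1$ and take $\theta$ small. By (3.2),

$$\sum_{|\alpha|\le k}\int Z^\alpha T:Z^\alpha E\ge\frac{c_1}4D^2-C(N+\Phi)^2-C_k,\qquad\|T\|_k\le C(D+N+\Phi)+C_k.\tag{3.3}$$

*Step 3: momentum.* Define $R_\alpha$ and $R'_\alpha$ by

$$Z^\alpha(T\,dX)=T\,dZ^\alpha X+(Z^\alpha T)\,dX+R_\alpha,\qquad e(Z^\alpha u)=Z^\alpha E+R'_\alpha.$$

For the empty word these remainders are bounded in $H^1$. For other words, $R_\alpha$ and $Z_lR_\alpha$ are sums of products $Z^\beta(Z_iT)\,Z^\gamma(dZ_jX)$ with $|\beta|+|\gamma|\le k-1$. So (2.2) gives

$$\|\operatorname{div}R_\bullet\|\le C_k\vartheta\,(N+\|T\|_k)+C.$$

Similarly, $-R'_\alpha$ is the symmetric part of $dZ^\alpha X\cdot du$ plus products $Z^\beta(dZ_iX)\cdot Z^\gamma(dZ_ju)$ with $|\beta|+|\gamma|\le k-2$. Hence

$$\|R'_\bullet\|\le CN+C_k\vartheta\|u\|_k+C_k\|X\|_k\le(C+C_k\vartheta)N+C_k.$$

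Test the momentum equation against $u$ in $H^k$ and integrate by parts:

$$
\begin{aligned}
\frac12\frac d{dt}\Big(\|u\|_k^2+\sum\int T(dZ^\alpha X,dZ^\alpha X)\Big)={}&\frac12\sum\int T_t(dZ^\alpha X,dZ^\alpha X)-\sum\int Z^\alpha T:(Z^\alpha E+R'_\alpha)\\
&+\sum\int(\operatorname{div}R_\alpha+Z^\alpha f)\cdot Z^\alpha u.
\end{aligned}
$$

We have $\|f\|_k\le CN+C_k$ by Lemma 2.1, and $\|T_t\|_{L^\infty}\le C|U_t|_4$ by (2.4). By (3.3) and Young's inequality, the right side is at most

$$\big(C+C|U_t|_4+C_k\vartheta^2\big)N^2+C\Phi^2+C_k.\tag{3.4}$$

*Step 4: Cahn–Hilliard.* Let $A=M(\varphi)a$. For $|\beta|\le k-1$, Lemma 2.1 and interpolation give

$$Z^\beta\mu=-\varepsilon\operatorname{div}(a\,dZ^\beta\varphi)+r_\beta,\qquad\|r_\bullet\|\le\theta\Phi+CN+C_{k,\theta}.$$

By (2.2), $\|Z^\beta(A\,d\mu)-A\,dZ^\beta\mu\|_0\le C_k(\Phi+N+1)$. Therefore

$$\frac12\frac d{dt}\|\varphi\|_{k-1}^2\le\sum_\beta\int Z^\beta\mu\,\operatorname{div}(A\,dZ^\beta\varphi)+C_k(\Phi+N+1)\|\varphi\|_k.$$

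We have $\operatorname{div}(A\,dw)=M\operatorname{div}(a\,dw)+O(|dw|)$ and $\|w\|_2\le C(\|\operatorname{div}(a\,dw)\|_0+\|w\|_0)$. Also $\|\varphi\|_k\le\theta\Phi+C_{k,\theta}$. Taking $\theta$ small, depending on $k$, we obtain

$$\frac d{dt}\|\varphi\|_{k-1}^2\le-c_2\Phi^2+CN^2+C_k.$$

Choose $\Lambda$ so that $\Lambda$ times this inequality absorbs the $\Phi^2$ term coming from (3.4). Since $\frac d{dt}\|X\|_k^2\le N^2$, (3.1) follows. ∎

### 3.2 Differences

The next estimate needs no sign condition.

**Lemma 3.2.** *Let $U'$ be a solution of class $9$ with values in $K_R$. Let $U$ be a curve in $K_R$ with $|U_t|_4\le C$ and*

$$U_t=\mathcal F_0(U)+(0,h_1,h_2),\qquad Bu=h_3.$$

*Put $Y=X'-X$, $\psi=\varphi'-\varphi$, $y=|U'-U|_0$ and $h=\sum\|h_i\|_0$. Put $\mathcal G=(1-\operatorname{div}(A\,d\,\cdot))^{-1}$ with $A=M(\varphi)a$. Then for some $\Lambda'>0$,*

$$\frac d{dt}\big(\|Y_t\|_0^2+\Lambda'\langle\psi,\mathcal G\psi\rangle\big)+2\int T'(dY,dY_t)\le C(y^2+h^2).\tag{3.5}$$

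*Proof.* The prefix $\delta$ denotes a primed quantity minus the unprimed one. We have

$$Y_{tt}=\operatorname{div}(T'dY+\delta T\,dX)+\delta f-h_1.$$

Pointwise, using $a':E'=0$ for the second identity,

$$e(Y_t)=\delta E+O(|dY|),\qquad a:\delta E=-\delta a:E'-h_3,$$

$$\delta T=\delta\sigma\,a+2\eta\,a\,\delta E\,a+O(|dY|+|\psi|+|d\psi|).$$

By (2.3), $\|\delta\sigma\|_0\le C(\|\delta E\|_0+y+\|\psi\|_1)$. The pressure is multiplied only by $a:e(Y_t)$, which is $O(y+h)$ in $L^2$. So the viscous term absorbs every occurrence of $\delta E$, and

$$\int\delta T:e(Y_t)\ge-C(y^2+\|\psi\|_1^2+h^2).$$

Testing with $Y_t$ gives

$$\frac d{dt}\|Y_t\|_0^2+2\int T'(dY,dY_t)\le C(y^2+\|\psi\|_1^2+h^2).\tag{3.6}$$

Next,

$$\psi_t=\operatorname{div}(A\,d\delta\mu+\delta A\,d\mu')-h_2,\qquad\delta\mu=-\varepsilon\operatorname{div}(a\,d\psi+\delta a\,d\varphi')+O(|\psi|).$$

Test with $\mathcal G\psi$. The first term gives $\langle\delta\mu,\mathcal G\psi-\psi\rangle$. The quantity $\langle\psi,\mathcal G\psi\rangle$ is comparable to $\|\psi\|_{-1}^2$, and $|\langle\psi,\mathcal G_t\psi\rangle|\le C\|\psi\|_{-1}^2$ because $A_t$ is bounded. With $\|\psi\|_0^2\le C\|\psi\|_1\|\psi\|_{-1}$ we get

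$$\frac d{dt}\langle\psi,\mathcal G\psi\rangle+c_3\|\psi\|_1^2\le C\big(\|\psi\|_{-1}^2+\|Y\|_1^2+\|h_2\|_0^2\big).\tag{3.7}$$

Add a large multiple of (3.7) to (3.6). ∎

Inequality (3.7) uses only the Cahn–Hilliard equation. With $Y=0$ it shows that a constant $\varphi_0$ stays constant.

## 4. Proof of Theorem A

**Existence.** Let $k\ge9$ and $U_0\in\mathcal D^k\cap K_R^+$. Take $\kappa$ and $\mathcal E_k$ from Proposition 3.1 with $2R$ in place of $R$. Since $T^\kappa[U_0]=T[U_0]$, there is an $\mathcal H^8$-ball about $U_0$, of radius depending only on $R$, on which $U\in K_{2R}$ and $T^\kappa\ge1/(2R)$.

The operator $\mathcal A_k=\sum_{|\alpha|\le k}(Z^\alpha)^*Z^\alpha$ is positive, self-adjoint and elliptic of order $2k$. Its spectral projections onto the first $n$ eigenspaces are orthogonal in $H^k$. On each $H^j$ with $0\le j\le2k$ they are uniformly bounded and converge strongly to the identity. Let $\Pi_n$ act by these projections on $X$ and $u$, and by those of $\mathcal A_{k-1}$ on $\varphi$. Solve the ordinary differential equation

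$$\partial_tU_n=\Pi_n\mathcal F_\kappa(U_n),\qquad U_n(0)=\Pi_nU_0.$$

While $U_n$ is in the ball, $|\partial_tU_n|_4\le C_k$ and $\vartheta\le C$. Proposition 3.1 then gives

$$1+\mathcal E_k(t)\le e^{C_kt}(1+\mathcal E_k(0)).\tag{4.1}$$

Interpolation between $\mathcal H^4$ and $\mathcal H^9$ gives $|U_n(t)-U_n(0)|_8=O(t^{1/5})$, uniformly in $n$. So for large $n$ the curve stays in the ball for a time that depends only on $R$, $k$ and a bound for $|U_0|_k$.

By Arzelà–Ascoli, a subsequence converges uniformly in $\mathcal H^{k-1}$. The limit solves $U_t=\mathcal F_\kappa(U)$, and by (2.5) it is a solution of class $k$. It lies in $K_{2R}^+$, and it satisfies (4.1) by weak lower semicontinuity.

**Uniqueness and dependence.** Let $U'$ be this solution and $U$ any solution of class $9$. On a compact time interval both lie in some $K_{R'}$. Apply Lemma 3.2 with $h=0$. Since $T'$ is positive definite and $T'_t$ is bounded, the quantity

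$$\|Y_t\|_0^2+\|Y\|_0^2+\int T'(dY,dY)+\Lambda'\langle\psi,\mathcal G\psi\rangle$$

is comparable to $y^2$ and has derivative at most $Cy^2$. Thus $y(t)\le Ce^{Ct}y(0)$. This proves uniqueness and the Lipschitz bound. Continuity into $C([0,t_0];\mathcal H^{s-1})$ follows by interpolation.

**Continuation and regularity.** Suppose a solution of class $9$ stays in $K_R^+$ on a bounded interval $[0,t_1)$, and $U_0\in\mathcal H^k$. Restart the construction at level $k$ repeatedly, using uniqueness. By (4.1), $\mathcal E_k$ stays bounded, so the time steps are bounded below. The solution is therefore of class $k$ and extends beyond $t_1$. These bounds are locally uniform in the data for each $k$, so interpolation gives continuous dependence in $C^\infty$. Smoothness in time follows from the equation. ∎

## 5. Proof of Theorem B

We call the set of data with given smooth $X_0,\varphi_0$ a *slice*.

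### 5.1 Smooth data are dense

In a slice, approximate $u_0$ by smooth fields and apply the projection $1-B^*L^{-1}B$.

For general $(X,u,\varphi)\in\mathcal D^s$, take a smooth immersion close to $X$ and let $\tilde B^*$ be its operator $B^*$. The operator $B\tilde B^*$ is elliptic, has $H^s$ coefficients, and is close to $L$. So it is an isomorphism $H^2\to L^2$, and by elliptic regularity $H^{j+2}\to H^j$ for $0\le j\le s$.

Let $X_n\to X$ and $u_n\to u$ be smooth approximations. The map

$$(X',p)\mapsto\log\big(dA[X'+\tilde B^*p]/m\big),\qquad H^{s+1}\times H^{s+2}\to H^s,$$

has $p$-derivative $B\tilde B^*$ at $(X,0)$. The implicit function theorem gives $p_n\to0$ such that $X_n'=X_n+\tilde B^*p_n$ has area form $m$. Each $p_n$ is a $C^3$ solution of a nonlinear elliptic equation with smooth coefficients, so it is smooth.

Let $B_n$ be the operator $B$ of $X'_n$. The fields $u_n-\tilde B^*(B_n\tilde B^*)^{-1}B_nu_n$ are smooth, lie in $\ker B_n$, and converge to $u$ in $H^s$. Finally, approximate $\varphi$ by smooth functions.

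### 5.2 The borderline set is nowhere dense

The set $\mathcal D_0^s$ is closed. Suppose it has an interior point, in $\mathcal D^s$ or in a slice. By §5.1 we may take this point smooth. Its stress satisfies $T(\xi_0,\xi_0)=0$ for some $\xi_0\ne0$ at some point $x_0$. This value is a local minimum with respect to $u$. So its derivative vanishes in every smooth direction $w\in\ker B$.

Use coordinates centred at $x_0$ with $m=dx^1\wedge dx^2$ and $g(0)=\mathrm{Id}$. For a cutoff $\chi$ equal to $1$ near $0$, take

$$w=dX(v),\qquad v=\lambda^{-2}\nabla^\perp\big(\chi\cos(\lambda\xi\cdot x)\big).$$

Then $Bw=\operatorname{div}v=0$, and the variation of $S$ is

$$\delta S=-\eta\chi\cos(\lambda\xi\cdot x)\,(a\xi\otimes\xi^\perp+\xi^\perp\otimes a\xi)+O(\lambda^{-1}).$$

The leading part of $\delta G$ is $\partial_i\partial_j\delta S^{ij}$. Its term of order $\lambda^2$ vanishes, because $\xi\cdot\xi^\perp=0$. Thus $\delta G=\operatorname{Re}(\lambda\, b_\lambda e^{i\lambda\xi\cdot x})$ with $b_\lambda$ bounded in $C_c^\infty$. Since $L^{-1}$ is a pseudodifferential operator of order $-2$, we get $\delta\sigma=O(\lambda^{-1})$ uniformly. So at $x_0$,

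$$\delta T(\xi_0,\xi_0)=-2\eta\,(\xi\cdot\xi_0)(\xi^\perp\cdot\xi_0)+O(\lambda^{-1}).$$

This is nonzero for suitable $\xi$ and large $\lambda$, a contradiction.

### 5.3 Non-existence

Let $\mathcal S_R$ be the set of data in $\mathcal D^s$ that have a solution of class $r$ on $[0,1/R]$ with $U(t)\in K_R$ and $|U(t)|_r\le R$. Every datum with a solution of class $r$ lies in $\mathcal S_R$ for some integer $R$. Each $\mathcal S_R$ is closed, by Arzelà–Ascoli and the continuity of $\mathcal F_0$.

By §5.1, it suffices to show that a smooth $U_0\in\mathcal D^s_-$ cannot be an interior point of $\mathcal S_R$ relative to its slice. Suppose that it is. In what follows, constants may depend on $U_0,R,r,s$, but not on $\lambda$.

Choose a chart and a constant covector $\xi$ such that, in the chart,

$$\gamma(x):=\sqrt{-T[U_0](x)(\xi,\xi)}\ge2\gamma_0>0.$$

Let $\chi\not\equiv0$ be a real cutoff supported there.

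**Step 1: perturbed data.** With the operators of $X_0$, put

$$w_\lambda=(1-B^*L^{-1}B)\big(\chi\cos(\lambda\xi\cdot x)\,\nu\big).$$

We have $B(\zeta\nu)=H\zeta$, and $B^*L^{-1}$ has order $-1$. So $w_\lambda=\chi\cos(\lambda\xi\cdot x)\nu+O(\lambda^{-1})$ in $L^2$. Also $Bw_\lambda=0$ and $\|w_\lambda\|_s\le C\lambda^s$. Hence there is $c_0>0$ such that

$$U_0+(0,c_0\lambda^{-s}w_\lambda,0)\in\mathcal S_R\qquad\text{for all }\lambda\ge1.$$

Let $U'$ be a corresponding solution.

**Step 2: comparison with a Taylor polynomial.** The equation $U_t=\mathcal F_0(U)$ determines recursively a formal power series in $t$ that starts at $U_0$ and has smooth coefficients. Truncate $u$ and $\varphi$ at degree $2r$, and put $X=X_0+\int_0^tu$.

The resulting curve $U$ is smooth and independent of $\lambda$. It lies in $K_{2R}$ on some interval $[0,t_0]$ with $t_0\le1/R$. It satisfies the hypotheses of Lemma 3.2 with smooth errors $h_1,h_2=O(t^{2r})$. Since $\partial_t(Bu)=Bh_1$, the functions $h_3$ and $\log(dA_g/m)$ are also $O(t^{2r})$.

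We use the notation of Lemma 3.2. Both curves are bounded in $\mathcal H^r$, so $|U'-U|_j\le Cy^{1-j/r}$. In particular,

$$\Big|\int T'(dY,dY_t)\Big|+\Big|\frac d{dt}\|Y\|_1^2\Big|\le Cy^{2-1/r}.$$

Put $z=\|Y_t\|_0^2+\|Y\|_1^2+\Lambda'\langle\psi,\mathcal G\psi\rangle+(t+\lambda^{-1})^{2r}$. By (3.5), $\dot z\le Cz^{1-1/(2r)}$. Since $s\ge r$, we have $z(0)\le C\lambda^{-2r}$. Integrating gives $z\le C(t+\lambda^{-1})^{2r}$, and so

$$|U'(t)-U(t)|_j\le C(t+\lambda^{-1})^{r-j},\qquad0\le j\le r.\tag{5.1}$$

**Step 3: the linearised operator.** Now treat $\sigma$ as an independent unknown. Then (1.2) is the differential system $\mathcal N(X,\sigma,\varphi)=0$, where

$$\mathcal N=\big(X_{tt}-\operatorname{div}((\sigma a+S)dX)-f,\ \ \log(dA_g/m),\ \ \varphi_t-\operatorname{div}(Ma\,d\mu)\big).$$

Let $\mathcal L=(\mathcal L_1,\mathcal L_2,\mathcal L_3)$ be its linearisation at the smooth curve of Step 2. Put $\pi=\sigma'-\sigma$ and $\mathbf Y=(Y,\pi,\psi)$.

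The terms $X_{tt}$ and $\varphi_t$ enter linearly, and all other jets that occur are uniformly bounded. By Taylor's formula, $\mathcal L\mathbf Y$ is $O(t^{2r})$ plus quadratic remainders. The $L^1$ norms of the three remainders are bounded, respectively, by constants times

$$\|Y\|_2^2+\|Y_t\|_2^2+\|\psi\|_2^2+\|\pi\|_1^2,\qquad\|Y\|_1^2,\qquad\|Y\|_4^2+\|\psi\|_4^2.$$

By (2.3), $\|\pi\|_1\le C|U'-U|_3$. With $\ell=t+\lambda^{-1}$, (5.1) therefore gives

$$\|\mathcal L_1\mathbf Y\|_{L^1}\le C\ell^{2r-6},\qquad\|\mathcal L_2\mathbf Y\|_{L^1}\le C\ell^{2r},\qquad\|\mathcal L_3\mathbf Y\|_{L^1}\le C\ell^{2r-10}.\tag{5.2}$$

We next find the principal part of $\mathcal L$. Write $Y=dX(v)+\zeta\nu$. The first variations of the metric and strain are

$$\delta g=\operatorname{Lie}_vg+2\zeta\,\mathrm{II},\qquad\delta E=\tfrac12\partial_t\delta g.$$

Thus $\delta T=\pi a+\eta\,a(\partial_t\delta g)a$, up to terms of order $0$ in $\delta g$ and order $1$ in $\psi$. The normal part of $\operatorname{div}(\delta T\,dX)$ is $-\delta T:\mathrm{II}$. Counting time and space derivatives alike, the entries of $\mathcal L$ have at most the following orders. A dash denotes a zero entry.

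| | $v$ | $\pi$ | $\psi$ | $\zeta$ |
|---|---|---|---|---|
| tangential part of $\mathcal L_1$ | **3** | **1** | 2 | 2 |
| $\mathcal L_2$ | **1** | – | – | 0 |
| $\mathcal L_3$ | **4** | – | **4** | 3 |
| normal part of $\mathcal L_1$ | **2** | **0** | 1 | **2** |

Give the rows the weights $(p_i)=(3,1,4,2)$ and the columns the weights $(q_j)=(0,-2,0,0)$. Entry $(i,j)$ has order at most $p_i+q_j$, and only the bold entries can attain it. The weighted principal symbol is therefore block triangular. At $t=0$, with $\partial_t\to z$ and $\partial_x\to i\xi$, its diagonal blocks in a $g$-orthonormal frame are

$$(v,\pi)\mapsto\big(\eta z(|\xi|^2v+(\xi\cdot v)\xi)-i\xi\pi,\ i\xi\cdot v\big),\qquad\varepsilon M|\xi|^4,\qquad z^2-\gamma^2.\tag{5.3}$$

The first two blocks are invertible when $z\ne0$.

**Step 4: a decaying approximate solution of the transposed system.** Let $\mathscr V$ be the space of vector-valued polynomials in $\tau$ whose coefficients are smooth functions of $x$ supported in $\operatorname{supp}\chi$. We look for multipliers of the four rows in the form

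$$\mathbf W=e^{i\lambda\xi\cdot x-\gamma(x)\tau}\operatorname{diag}(\lambda^{2-p_i})\sum_{n<2r}\lambda^{-n}A_n(\tau,x),\qquad\tau=\lambda t,\quad A_n\in\mathscr V.$$

Expand the coefficients of the formal transpose $\mathcal L^{\mathsf T}$ in powers of $t=\tau/\lambda$. This gives

$$\mathcal L^{\mathsf T}\mathbf W=e^{i\lambda\xi\cdot x-\gamma\tau}\operatorname{diag}(\lambda^{2+q_j})\,(\mathcal P_0+\lambda^{-1}\mathcal P_1+\cdots)\sum_n\lambda^{-n}A_n,$$

with Taylor remainders bounded by polynomials in $\tau$. Each $\mathcal P_n$ preserves $\mathscr V$. The operator $\mathcal P_0$ is the transposed principal symbol, evaluated at $z=\gamma-\partial_\tau$ and $-\xi$. It is block triangular.

Its first two diagonal blocks are polynomials in $\partial_\tau$ with invertible constant term, so they are bijective on polynomials in $\tau$. Its last row contains only the diagonal entry $\partial_\tau(\partial_\tau-2\gamma)$. This entry is surjective on polynomials and annihilates constants.

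Hence $\mathcal P_0$ is surjective on $\mathscr V$, and it has a null vector $A_0$ whose last component is $\chi(x)$. Solve $\mathcal P_0A_n=-\sum_{l=1}^n\mathcal P_lA_{n-l}$ successively. Then, on $[0,t_0]\times\Sigma$,

$$|\mathcal L^{\mathsf T}\mathbf W|\le C\lambda^{2-2r},\qquad|\mathbf W_i|\le C\lambda^{2-p_i}e^{-\gamma_0\lambda t}.\tag{5.4}$$

The first and last components of $\mathbf W$ form an ambient vector $W$, the multiplier of $\mathcal L_1$. It satisfies $W(0)=e^{i\lambda\xi\cdot x}(\chi\nu+O(\lambda^{-1}))$.

**Step 5: contradiction.** Integrate $\mathbf W\cdot\mathcal L\mathbf Y$ by parts over $[0,t_0]\times\Sigma$. The boundary terms at $t_0$ are exponentially small in $\lambda$.

The operator $\mathcal L$ contains no time derivative of $\pi$. Apart from $Y_{tt}$, each of its terms contains at most one time derivative of $Y$ or $\psi$. Since $Y(0)=0$ and $\psi(0)=0$, the only boundary term at $t=0$ is, up to sign,

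$$\int W(0)\cdot Y_t(0)=c_0\lambda^{-s}\Big(\frac12\int\chi^2+o(1)\Big).$$

By (5.2) and (5.4), for large $\lambda$,

$$\lambda^{-s}\le C\int_0^{t_0}e^{-\gamma_0\lambda t}\big(\ell^{2r-6}+\lambda\ell^{2r}+\lambda^{-2}\ell^{2r-10}\big)\,dt+C\lambda^{2-2r}\le C\lambda^{7-2r}.$$

This is false for large $\lambda$, because $s\le2r-8$. Theorem B is proved. ∎

### 5.4 Proof of Proposition 1.1

(1) Adding $\lambda\,b\times X$ to $u$ does not change $E$ or $S$. So $\sigma=\lambda^2\sigma_2+O(\lambda)$, where

$$(-\Delta_g+H^2)\sigma_2=|d(b\times X)|_g^2=1+(b\cdot\nu)^2.$$

At a minimum point of $\sigma_2$ we get $H^2\sigma_2\ge1$. Hence $\sigma_2>0$, and $T>0$ for large $\lambda$.

(2) Equation (1.3) says $B\operatorname{div}(T\,dX)+Q=0$. Integrating and using $B^*1=H\nu$ gives

$$\int T:(H\,\mathrm{II})=\int Q.$$

The tensor $H\,\mathrm{II}$ is positive definite. So a nonzero tensor field for which the left side vanishes is negative in some direction at some point.

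If $u=0$, then $Q=0$. The stress $\sigma a-\varepsilon(a\,d\varphi)^{\otimes2}$ is nonzero wherever $d\varphi\ne0$. This proves the first claim.

If $\varphi$ is constant, then $T[X,\lambda u,\varphi]=\lambda T_1+\lambda^2T_2$ and $\int T_1:(H\,\mathrm{II})=0$. The trace-free part of $T_1$ is $2\eta\,a\,e(u)\,a\not\equiv0$. This proves the second claim. ∎

## 6. Proof of Theorem C

Take $V_i(x)=b_i\times x$, where $b_1,b_2,b_3$ is the standard basis of $\mathbb R^3$. Then the operators $Z_i$ annihilate both $X=\mathrm{id}$ and the stress of $U_*$.

On a closed surface $\int\nu=\int X\times\nu=0$. Since $T$ is symmetric, $\int u$ and $J=\int X\times u$ are conserved. So is the mean $\bar c$ of $\varphi$. After a Galilean transformation we may assume $\int X=\int u=0$.

### 6.1 The limiting shape

For $\omega\in\mathbb R^3$ and $\sigma_0\in\mathbb R$, let

$$\bar\sigma(x)=\sigma_0-\tfrac12|\omega\times x|^2,\qquad\mathcal W(\Gamma)=\int_\Gamma\bar\sigma\,dA-P\operatorname{Vol}(\Gamma).$$

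For a radial graph $\Gamma_\rho=\{(1+\rho(y))y:y\in S^2\}$ this is

$$\mathcal W(\rho)=\int_{S^2}\Big(\bar\sigma\big((1+\rho)y\big)(1+\rho)\sqrt{(1+\rho)^2+|\nabla\rho|^2}-\tfrac P3(1+\rho)^3\Big).$$

When $(\omega,\sigma_0)=(0,P/2)$, the function $\rho=0$ is a critical point, with Hessian

$$\mathcal Q(\zeta,\zeta')=\frac P2\int_{S^2}(\nabla\zeta\cdot\nabla\zeta'-2\zeta\zeta').$$

Consider the Euler–Lagrange equation together with the condition $|\Gamma_\rho|=4\pi$. The unknowns are $\sigma_0$ and an even function $\rho\in C^{2,1/2}(S^2)$. The linearisation is

$$(\zeta,\varsigma)\mapsto\Big(\tfrac P2(-\Delta-2)\zeta+2\varsigma,\ 2\int\zeta\Big).$$

It is invertible on even functions, because the spherical harmonics of degree one are odd. The implicit function theorem gives a solution $(\rho_\omega,\sigma_0(\omega))$ that depends smoothly on small $\omega$.

By uniqueness, $\Gamma_{\rho_\omega}$ is a surface of revolution about $\omega$. By evenness, its centre of mass is $0$. Hence

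$$\mathcal J(\omega):=\int_{\Gamma_{\rho_\omega}}x\times(\omega\times x)\,dA=\tfrac{8\pi}3\omega+O(|\omega|^2)$$

is parallel to $\omega$. Choose $\omega=O(\delta_0)$ with $\mathcal J(\omega)=J$, and fix $\sigma_0=\sigma_0(\omega)$.

From now on we work in the rotating frame, replacing $X$ by $e^{-t\,\omega\times}X$. The new curve solves (1.2) with the same stress $T$ and with the force

$$f=P\nu-2\omega\times u-\omega\times(\omega\times X).$$

All earlier estimates are uniform for $|\omega|\le1$. Since $J$ is parallel to $\omega$, the conservation laws become

$$\int X=\int u=0,\qquad\int X\times u=\mathcal J(\omega)-\int X\times(\omega\times X).\tag{6.1}$$

The $L^2$ gradient of $\mathcal W$ at $X$ is $\nabla\mathcal W=\omega\times(\omega\times X)+B^*(\bar\sigma(X))-P\nu$. With $q=\sigma-\bar\sigma(X)$, the momentum equation reads

$$u_t=-B^*q+\operatorname{div}(S\,dX)-\nabla\mathcal W-2\omega\times u.\tag{6.2}$$

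We argue on a time interval starting at $0$ on which the smooth solution exists and

$$|U(t)-U_*|_8+|\omega|\le\delta,\tag{6.3}$$

where $\delta$ is small. The stress is that of $(X,u+\omega\times X,\varphi)$ for the force $P\nu$. So (2.4) gives $\|T-T_*\|_2\le C\delta$, where $T_*$ is the stress of the resting sphere. Thus $T\ge\frac P4a$, and $U(t)\in K_R^+$ for a fixed $R$. Interpolating with $\|T\|_6\le C$ gives $\|T-T_*\|_4\le C\delta^{1/2}$. By our choice of $Z_i$,

$$\vartheta^2\le C\delta.\tag{6.4}$$

### 6.2 Decay of a low norm

By (6.3), the surface is a radial graph $\Gamma_\rho$ with $\|\rho\|_{C^2}\le C\delta$. The map $\hat X=X/|X|$ is a diffeomorphism of $S^2$ close to the identity. Put

$$\zeta=\rho-\rho_\omega,\qquad\psi=\varphi-\bar c,\qquad z^2=\|u\|_0^2+\|\zeta\|_1^2+\|\psi\|_1^2.$$

**Lemma 6.1.** *There are $\delta_1,\beta_1,C>0$ such that (6.3) with $\delta\le\delta_1$ implies $z(t)\le Cz(0)e^{-\beta_1t}$.*

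*Proof. Step 1: the energy.* The surfaces $\Gamma_\rho$ and $\Gamma_{\rho_\omega}$ have the same area and the same value of $\int x\,dA$. At $\rho=0$ these functionals have derivatives $2\int\zeta$ and $3\int\zeta y$. Hence $|\int\zeta|+|\int\zeta y|\le C\delta\|\zeta\|_1$. The form $\mathcal Q$ is coercive on spherical harmonics of degree at least two, so

$$\mathcal Q(\zeta,\zeta)\ge c_4\|\zeta\|_1^2.$$

The function $\rho_\omega$ is critical for $\mathcal W$. Between $\rho_\omega$ and $\rho$, the coefficients of the Hessian are within $C\delta$ of those of $\mathcal Q$. Therefore

$$
\begin{aligned}
\mathcal W(\rho)-\mathcal W(\rho_\omega)&=\tfrac12\mathcal Q(\zeta,\zeta)+O(\delta\|\zeta\|_1^2),\\
\mathcal W'(\rho)\zeta'&=\mathcal Q(\zeta,\zeta')+O(\delta\|\zeta\|_1\|\zeta'\|_1).
\end{aligned}\tag{6.5}
$$

The function $\psi$ has mean zero, and the first nonzero eigenvalue of $-\Delta$ on $S^2$ is $2$. So the hypothesis $2\varepsilon^2+F''(c)>0$ implies that both

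$$\mathcal E_{\rm CH}=\int\Big(\frac\varepsilon2|d\psi|_g^2+\frac{F(\varphi)-F(\bar c)}\varepsilon\Big)\qquad\text{and}\qquad\int\mu\psi$$

are comparable to $\|\psi\|_1^2$. In particular, $\|\psi\|_1\le C\|d\mu\|_0$ by Poincaré's inequality.

It follows that $\mathcal E=\frac12\|u\|_0^2+\mathcal W(\rho)-\mathcal W(\rho_\omega)+\mathcal E_{\rm CH}$ is comparable to $z^2$. Test (6.2) with $u$ and the Cahn–Hilliard equation with $\mu$. Since $a_t=-2aEa$, the capillary terms cancel, and

$$\frac{d\mathcal E}{dt}=-\int\big(2\eta|E|_g^2+M|d\mu|_g^2\big)\le-c_5\big(\|E\|_0^2+\|\psi\|_1^2\big).\tag{6.6}$$

*Step 2: the velocity.* For $Y=dX(v)+w\nu$ we claim the Korn inequality

$$\|v\|_1+\|w\|_0\le C\Big(\|e(Y)\|_0+\Big|\int Y\Big|+\Big|\int X\times Y\Big|\Big).$$

We have $e(Y)=\frac12\operatorname{Lie}_vg+w\,\mathrm{II}$. On the round sphere $\mathrm{II}=g$. There the trace-free part of $e(Y)$ is the elliptic conformal Killing operator applied to $v$, and the trace determines $w$. The conformal Killing fields of $S^2$ form a six-dimensional space. So the kernel of $e$ consists exactly of the infinitesimal rigid motions, which the two integrals detect.

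This proves the claim for $X=\mathrm{id}$. Under (6.3) the operators change by $O(\delta)$ on $H^1\times L^2$, so the claim persists. With (6.1) it gives

$$\|u\|_0\le C\|E\|_0+C\delta\|\zeta\|_1.\tag{6.7}$$

*Step 3: the pressure.* A displacement $Y$ changes $\rho$ by the function $\zeta'$ defined by $\zeta'\circ\hat X=(Y\cdot\nu)/(\hat X\cdot\nu)$. So (6.5) gives $\|\nabla\mathcal W\|_{-1}\le C\|\zeta\|_1$. Applying $B$ to (6.2) gives

$$Lq=B\big(\operatorname{div}(S\,dX)-\nabla\mathcal W-2\omega\times u\big)+Q.$$

The term $Q$ is quadratic in $du$, and $du$ is bounded in $C^2$. Hence $\|Q\|_{-2}\le C\|u\|_0$. Lemma 2.2 gives

$$\|S\|_0\le C(\|E\|_0+\|\psi\|_1),\qquad\|q\|_0\le C(\|E\|_0+z).\tag{6.8}$$

*Step 4: a cross term.* On $S^2$ solve $\Delta\phi=-2(\zeta-\bar\zeta)$, where $\bar\zeta=O(\delta\|\zeta\|_1)$ is the mean of $\zeta$. Put

$$\Xi(y)=\zeta(y)\,y+\nabla\phi(y),\qquad Y=\Xi\circ\hat X.$$

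The surface divergence of $\Xi$ on the round sphere is $2\bar\zeta$. Also $\zeta_t\circ\hat X=(u\cdot\nu)/(\hat X\cdot\nu)$ and $|\hat X_t|\le C\delta$. It follows that

$$\|Y\|_1\le C\|\zeta\|_1,\qquad\|BY\|_0\le C\delta\|\zeta\|_1,\qquad\|Y_t\|_0\le C\|u\|_0+C\delta\|\zeta\|_1.$$

The normal to $\Gamma_\rho$ is parallel to $(1+\rho)y-\nabla\rho$. So $Y$ corresponds to the radial variation $\zeta'=\zeta-\nabla\phi\cdot\nabla\rho/(1+\rho)$, and $\|\zeta'-\zeta\|_1\le C\delta\|\zeta\|_1$. By (6.5), $\int\nabla\mathcal W\cdot Y\ge\frac{c_4}2\|\zeta\|_1^2$.

Using (6.2), (6.7) and (6.8), we obtain for small $\delta$

$$
\begin{aligned}
\frac d{dt}\int u\cdot Y&=\int\big(u\cdot Y_t-q\,BY-S:e(Y)-\nabla\mathcal W\cdot Y-2(\omega\times u)\cdot Y\big)\\
&\le-\frac{c_4}4\|\zeta\|_1^2+C\big(\|E\|_0^2+\|\psi\|_1^2\big).
\end{aligned}
$$

For a small fixed $\theta>0$, the functional $\mathcal E+\theta\int u\cdot Y$ is comparable to $z^2$. By (6.6) and (6.7), its derivative is at most $-c_6z^2$. The lemma follows. ∎

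### 6.3 Closing the argument

Under (6.3) we have $|U_t|_4\le C$. Proposition 3.1 and (6.4) give

$$\frac d{dt}\mathcal E_k\le(C+C_k\delta)\mathcal E_k+C_k.$$

So there is $C_*$, **independent of $k$**, such that $|U(t)|_k\le C_ke^{C_*t}$, provided $\delta$ is small depending on $k$ and $\delta_0\le1$.

Choose the parameters in the following order.

1. Choose $k$ so large that $\theta=(j+1)/(k-1)$ satisfies $\theta(\beta_1+C_*)\le\beta_1/2$. In particular $\theta\le\frac12$.
2. Choose $\delta\le\delta_1$ small enough for this $k$.
3. Choose $\delta_*$ small in terms of $k$ and $\delta$.

We have $z(0)\le C\delta_0$. Interpolating between Lemma 6.1 and the $\mathcal H^k$ bound gives

$$\|u\|_{j+1}+\|\varphi-\bar c\|_{j+1}\le C_k(\delta_0e^{-\beta_1t})^{1-\theta}e^{\theta C_*t}\le C_k\delta_0^{1/2}e^{-\beta_1t/2}.\tag{6.9}$$

Since $X_t=u$, it follows that $\|X(t)-\mathrm{id}\|_{j+1}\le C_k\delta_0^{1/2}$. For $\delta_*$ small, (6.3) therefore holds with $\delta/2$ in place of $\delta$. By continuity and Theorem A(3), the solution is global and (6.9) holds for all $t\ge0$.

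Thus $X(t)$ converges in $H^{j+1}$, at the rate in (6.9), to an embedding $X_\infty$. Its image is $\Gamma_{\rho_\omega}$, because $\zeta\to0$. Undoing the rotation and the Galilean transformation proves Theorem C with $\beta=\beta_1/2$. ∎
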